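\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{re}{Remark}[section]
\newcommand{\fa}{\mathfrak a}\newcommand{\fc}{\mathfrak c}\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}\newcommand{\fu}{\mathfrak u}\newcommand{\fz}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}\newcommand{\su}{\mathfrak{su}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\cP}{\mathcal P}\newcommand{\cE}{\mathcal E}\newcommand{\cD}{\mathcal D}
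\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Parallel Spinors on Metric Lie Groups of Arbitrary Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce the parallel spinors of a simply connected Lie group with biinvariant metric, in any signature, to the nilpotent metric Lie algebra $\fn/\fn^\perp$, where $\fn$ is the nilradical. We determine their number for all groups of signature $(3,n-3)$ and decide their existence for all groups of index at most $5$. In every fixed index we decide existence once the simple factors of the Levi subalgebra act on large enough spaces. Without a bound on the index the existence problem is NP-hard.
\end{abstract}
\tableofcontents

\section{Introduction}

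Lie groups with biinvariant pseudo-Riemannian metric, called \emph{metric Lie groups}, are a basic source of complete manifolds whose holonomy is indecomposable but not irreducible. This paper is concerned with two questions:
\begin{enumerate}
\item Which simply connected metric Lie groups $G$ carry a non-zero parallel spinor?
\item What is the dimension of the space $\cP_G$ of parallel spinors?
\end{enumerate}

Baum and Kath \cite{BK02} answered both questions in index $1$, in index $2$ and in dimension at most $6$. In higher index they treated special families, and for double extensions by semi-simple Lie algebras they proved a lower bound. Kath and Olbrich \cite{KO06} later classified the metric Lie algebras of index $3$. Neukirchner \cite{Neu03} pointed to the corresponding spinor problem for symmetric spaces. We know of no work that answers the two questions beyond the cases of \cite{BK02}.

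Our method needs no classification. The usual necessary condition says that the image of the Ricci tensor annihilates every parallel spinor. We show that the whole orthogonal space $\fn^\perp$ of the nilradical $\fn$ does so. With $(p,q)$, $p\le q$, the signature and $n=p+q$, this leads to the following results.
\begin{enumerate}
\item \emph{Any signature.} If $\fg$ has a simple ideal, then $\cP_G=0$. Otherwise $\cP_G$ is the space of $[\fg,\fg]$-invariant spinors of $\fn/\fn^\perp$ (Theorem \ref{main}). In particular $\dim\cP_G\le 2^{[n/2]-\dim\fg/\fn}$, and the lower bound of \cite{BK02} for semi-simple extensions is an equality. The reduction also holds for all simply connected symmetric spaces (Theorem \ref{symm}).
\item \emph{Any fixed index.} If there is no simple ideal and every simple factor of the Levi subalgebra acts on a large enough space, the only obstruction comes from a finite central group (Theorem \ref{stable}).
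\item \emph{Small index.} We compute $\dim\cP_G$ for all groups of index $3$ and for all non-solvable groups of index at most $5$ (Theorems \ref{solv} and \ref{nonsolv}, Table 3). In index at most $5$ the obstructions are simple ideals, a parity condition and $67$ explicit representations of $\fsl(2,\CC)$ (Theorem \ref{sl2}, Corollary \ref{five}).
\item \emph{Unbounded index.} The first question is NP-hard, and the second is \#P-hard even for nilpotent groups (Theorem \ref{hard}). So, unless $\mathrm P=\mathrm{NP}$, no criterion that can be checked in polynomial time covers all signatures.
\end{enumerate}
Two things are not done here. The threshold in Theorem \ref{stable} is not made explicit. For solvable groups with $p\ge4$ and $\dim\fg/\fn<p-2$, we reduce the exact count to a linear system whose size depends only on $p$, but we do not tabulate it.

\section{Metric Lie algebras and spinors}

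In this section we fix notation and collect some elementary facts. Let $V$ be a real vector space with a scalar product of signature $(p,q)$. A change of sign does not affect our questions, so we assume $p\le q$ and call $p$ the \emph{index}. The complex spinor module $\Delta(V)$ has dimension $2^{[\dim V/2]}$, and $xy+yx=-2\la x,y\ra$. If $(e_i)$ and $(e^i)$ are dual bases, then $A\in\so(V)$ acts on $\Delta(V)$ by
\[
\tilde A=\tfrac14\sum_i e^i\cdot Ae_i,\qquad\text{and}\qquad [\tilde A,x]=Ax .
\]
A superscript $I\subset V$ or $\fu\subset\so(V)$ denotes the spinors annihilated by $I$ or $\fu$. For an orthogonal sum, $\Delta(V_1\oplus V_2)$ is $\Delta(V_1)\otimes\Delta(V_2)$, taken twice if both dimensions are odd. ``Isotropic'' means totally isotropic.

\begin{lm}\label{red}
Let $I\subset V$ be isotropic and $W=I^\perp/I$. Then $\Delta(V)\cong\Lambda I\otimes\Delta(W)$, where $I$ acts by exterior multiplication. In particular $\Delta(V)^I\cong\Delta(W)$. If $AI\subset I$ and $\tr A|_I=0$, then $\tilde A$ acts on $\Delta(V)^I$ as the induced element of $\so(W)$ does.
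\end{lm}
\begin{proof}
Choose a Witt decomposition $V=I\oplus W\oplus I^*$. The first statement is the usual model of the spinor module. Write $A=A_I+A_W+B$ with $A_I\in\mathfrak{gl}(I)$, $A_W\in\so(W)$ and $B\in I^\perp\wedge I$. On $\Delta(V)^I$ the element $\tilde B$ vanishes and $\tilde A_I$ is the scalar $\frac12\tr A|_I$.
\end{proof}

\begin{lm}\label{engel}
Let $\fu$ be an ideal of $\fk\subset\so(V)$ consisting of nilpotent maps. Let $I$ be maximal among the $\fk$-invariant isotropic subspaces. Then $\fu I^\perp\subset I$. If $\fu=\fk$, then $\dim I=p$.
\end{lm}
\begin{proof}
Put $W=I^\perp/I$. The space $\fu W\cap W^\fu$ is $\fk$-invariant, and it is isotropic because $W^\fu=(\fu W)^\perp$. So it is zero, and Engel's theorem gives $\fu W=0$. If $\fu=\fk$, every line in $W$ is invariant, hence $W$ is definite.
\end{proof}

From now on $G$ is a simply connected metric Lie group of signature $(p,q)$ and dimension $n$. Its Lie algebra $\fg$ has radical $\fr$, nilradical (largest nilpotent ideal) $\fn$ and Levi subalgebra $\fs$. We write $\fg'=[\fg,\fg]$ and recall that $\fg'=\fs+[\fg,\fr]$ and $[\fg,\fr]\subset\fn$. The holonomy algebra is $\hol=\ad\fg'$, so that (see \cite{BK02})
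\[
\cP_G\cong\Delta(\fg)^{\fg'} .
\]

\begin{pr}\label{core}
We have $\fn^\perp\subset\fn$ if and only if $\fg$ has no simple ideal.
\end{pr}
\begin{proof}
A simple ideal is perfect and commutes with $\fn$. So it lies in $\fn^\perp$, but not in $\fn$. Conversely, the ideal $\fc=\fn^\perp$ commutes with $\fn$. Its radical $\fr_0$ is an ideal of $\fg$ with $[\fr_0,\fr_0]\subset\fn$. Hence $\fr_0$ is nilpotent, lies in $\fn$ and is central in $\fc$. Thus $[\fc,\fc]$ is a semi-simple ideal of $\fg$. If it vanishes, then $\fc=\fr_0\subset\fn$.
\end{proof}

If $\fg$ has no simple ideal, we put
\[
r=\dim\fg/\fn,\qquad \fm=\fn/\fn^\perp ,
\]
and call $\fm$ the \emph{core} of $\fg$. It is a nilpotent metric Lie algebra of signature $(p-r,q-r)$, on which $\fg$ acts by antisymmetric derivations. Such quotients are familiar from the structure theory \cite{HK86,KO06}.

\section{Reduction to the core}

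This section contains the main theorem. The maps $Q$ in the next lemma are the weak curvature tensors of Lorentzian holonomy theory, and their contraction also appears there \cite{Lei07,Gal10}.

\begin{lm}\label{weak}
Let $Q:V\to\fu\subset\so(V)$ be linear, and suppose that the cyclic sum of $\la Q(x)y,z\ra$ vanishes. Then the vector $\sum_iQ(e_i)e^i$ annihilates $\Delta(V)^\fu$.
\end{lm}
\begin{proof}
In the Clifford algebra we have $x\cdot\tilde A=x\wedge\tilde A-\frac12Ax$. The $3$-vector $\sum_ie^i\wedge\widetilde{Q(e_i)}$ is a multiple of the cyclic sum. Hence $\sum_ie^i\cdot\widetilde{Q(e_i)}=-\frac12\sum_iQ(e_i)e^i$.
\end{proof}

\begin{pr}\label{kill}
Every element of $\fn^\perp$ annihilates $\Delta(\fg)^{\fg'}$.
\end{pr}
\begin{proof}
Let $\cD$ be the space of antisymmetric derivations $D$ of $\fg$ with $D\fg\subset\fg'$. For $D\in\cD$ put $Q(x)=\ad(Dx)\in\hol$. The cyclic sum of $\la[Dx,y],z\ra$ equals $\la D[x,y],z\ra+\la[x,y],Dz\ra=0$. By Lemma \ref{weak} the vector $v_D=\sum_i[De_i,e^i]$ annihilates $\Delta(\fg)^{\fg'}$. It satisfies
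\[
\la v_D,x\ra=\tr(\ad x\circ D).
\]
Let $\fk=\{v_D\mid D\in\cD\}^\perp$. It remains to prove $\fk\subset\fn$.

The space $\fk$ is an ideal, since $[\ad y,\cD]\subset\cD$. Let $x\in\fk$, and let $\fg_\CC=\bigoplus\fg_\lambda$ be the decomposition into generalized eigenspaces of $\ad x$. As in the proof of Cartan's criterion, define $D$ to be multiplication by $\bar\lambda$ on $\fg_\lambda$. The map $D$ is real. It is a derivation, since $[\fg_\lambda,\fg_\mu]\subset\fg_{\lambda+\mu}$. It is antisymmetric, since $\fg_\lambda\perp\fg_\mu$ unless $\lambda+\mu=0$. Its image lies in $[x,\fg]$. Hence $D\in\cD$, and
\[
0=\tr(\ad x\circ D)=\sum_\lambda|\lambda|^2\dim\fg_\lambda .
\]
So $\ad x$ is nilpotent. By Engel's theorem $\fk$ is a nilpotent ideal.
\end{proof}

The Ricci tensor accounts only for the inner derivations in this proof. These do not suffice, since there are Ricci-flat metric Lie groups that are not nilpotent.

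\begin{theo}\label{main}
Let $G$ be a simply connected metric Lie group of any signature. If $\fg$ has a simple ideal, then $\cP_G=0$. Otherwise
\[
\cP_G\cong\Delta(\fm)^{\fg'} .
\]
\end{theo}
\begin{proof}
Vectors that annihilate a non-zero spinor are null. So if $\cP_G\ne0$, then $\fn^\perp$ is isotropic by Proposition \ref{kill}, and there is no simple ideal by Proposition \ref{core}. If there is no simple ideal, apply Lemma \ref{red} to $I=\fn^\perp$. Elements of $\fg'$ have trace zero on every ideal.
\end{proof}

\begin{co}\label{bounds}
Suppose that $\fg$ has no simple ideal.
\begin{enumerate}
\item We have $\dim\cP_G\le2^{[n/2]-r}$, with equality if and only if $[\fg',\fn]\subset\fn^\perp$.
\item If $\fm$ is abelian, then $\cP_G\cong\Delta(\fm)^\fs$.
\item If $G$ is solvable, then $\dim\cP_G\ge2^{[(q-p)/2]}$.
\end{enumerate}
\end{co}
\begin{proof}
The first claim holds because $\so(\fm)$ acts faithfully on $\Delta(\fm)$. In the second case $[\fg,\fr]\subset\fn$ acts trivially on $\fm$. For the third, apply Lemma \ref{engel} to $\fk=\fu=\hol$. Then $\Delta(\fg)^I\subset\Delta(\fg)^{\fg'}$ by Lemma \ref{red}.
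\end{proof}

Both bounds are attained by a product of $p$ four-dimensional oscillator groups and a Euclidean space. The next corollary turns the inequalities of \cite[Theorems 3.1 and 4.1]{BK02} into equalities when the extending algebra is semi-simple.

\begin{co}\label{dext}
Let $\fg=\fh^*\oplus\fg_0\oplus\fh$ be the double extension of a metric Lie algebra $\fg_0$ by a semi-simple Lie algebra $\fh$ acting through $\pi$. Then
\[
\cP_G\cong\Delta(\fg_0)^{\fu},\qquad \fu=\pi(\fh)+\ad\big([\fg_0,\fg_0]+\pi(\fh)\fg_0\big).
\]
For abelian $\fg_0$ this reads $\cP_G\cong\Delta(\fg_0)^\fh$.
\end{co}
\begin{proof}
The nilradical maps to zero in the quotient $\fh$, so $\fh^*\subset\fn^\perp$. Apply Proposition \ref{kill}, and Lemma \ref{red} with $I=\fh^*$.
\end{proof}

Now let $M$ be a simply connected pseudo-Riemannian symmetric space. Its transvection algebra $\fg=\fh\oplus\fp$ is a metric Lie algebra with an isometric involution $\theta$. We have $\fh=[\fp,\fp]$, and $\fh$ is the holonomy algebra, acting faithfully on $\fp$ \cite{CP80}.

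\begin{theo}\label{symm}
If $\fg$ has a simple ideal, then $\cP_M=0$. Otherwise
$\cP_M\cong\Delta\big((\fn\cap\fp)/(\fn^\perp\cap\fp)\big)^\fh$.
\end{theo}
\begin{proof}
Let $v\in I=\fn^\perp\cap\fp$. By the proof of Proposition \ref{kill}, $v=v_D$ for some $D\in\cD$. Replacing $D$ by $\frac12(D-\theta D\theta)$, we may assume that $D$ interchanges $\fh$ and $\fp$. Since $D$ is antisymmetric, bases of $\fh$ and of $\fp$ contribute equally to $v_D$. Lemma \ref{weak}, applied to $Q(x)=\ad(Dx)|_\fp$, now shows that $v$ annihilates $\Delta(\fp)^\fh$.

If the largest semi-simple ideal is non-zero, it is $\theta$-stable and not contained in $\fh$. Then $I\not\subset\fn$, so $I$ is not isotropic and $\cP_M=0$. Otherwise $I$ is isotropic and dual to the $(-1)$-eigenspace of $\theta$ in the reductive algebra $\fg/\fn$. The algebra $\fh$ acts on this space with trace zero, and Lemma \ref{red} applies.
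\end{proof}

\section{Groups of fixed index}

In this section $\fg$ has no simple ideal. Consider the $\fs$-module
\[
\cE=\Delta(\fm)^{[\fg,\fr]},\qquad\text{so that}\qquad\cP_G\cong\cE^\fs .
\]
We first show that $\cE$ is a spin module, up to a factor whose size is bounded in terms of $p$.

\begin{pr}\label{finite}
We have $\dim\fs\le p$. There is an $\fs$-invariant orthogonal decomposition $\fm=\fm_0\oplus\fa$, with $\fa$ central and $\dim\fm_0\le p(p+3)/2$. Moreover $\cE\cong E\otimes\Delta(\fa)$, where $E$ is one or two copies of $\Delta(\fm_0)^{[\fg,\fr]}$.
\end{pr}
\begin{proof}
Clearly $\dim\fs\le r\le p$. Lemma \ref{engel} gives an isotropic ideal $I\subset\fm$ with $[\fm,I^\perp]\subset I$. Hence $\dim\fm'\le p+\binom p2$. Let $\fz=(\fm')^\perp$ be the centre of $\fm$. Take for $\fa$ an $\fs$-invariant complement in $\fz$ of the isotropic space $\fz\cap\fm'$. Then $\fa$ is non-degenerate, and $\fm_0=\fa^\perp$ has dimension $\dim\fm'+\dim(\fz\cap\fm')$. Finally, $[\fg,\fr]$ acts through $\ad\fm\subset\so(\fm_0)$.
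\end{proof}

Let $\fs_1,\dots,\fs_l$ be the simple ideals of $\fs_\CC$. Let $K=K_1\times\dots\times K_l$ be the corresponding simply connected compact group and $Z$ its centre. Then $\cE$ is a $K$-module and $\cE^\fs=\cE^K$.

\begin{theo}\label{stable}
For every $p$ there is a number $N(p)$ with the following property. Let $\fg$ have index $p$ and no simple ideal, and suppose that $\dim[\fs_i,\fg_\CC]\ge N(p)$ for all $i$. Then
\[
\cP_G\ne0\quad\Longleftrightarrow\quad\cE^Z\ne0 .
\]
If in addition $Z$ has odd order, then $\cP_G\ne0$.
\end{theo}
\begin{proof}
We use Laplace's method, as one does for multiplicities in tensor powers \cite{Bia93}. The implication from left to right is clear. Suppose that the converse fails for every $N$. By Proposition \ref{finite} there are then a fixed pair $(K,E)$ and a sequence of orthogonal $K$-modules $W$ with
\[
\dim\fs_iW\to\infty,\qquad(E\otimes\Delta(W))^Z\neq0,\qquad(E\otimes\Delta(W))^K=0 .
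\]
Below, $c$ and $C$ are positive constants independent of $W$. Let $\pm\mu_j$ be the weights of $W$, with one zero weight omitted if $\dim W$ is odd. The normalized character $f=\chi_{\Delta(W)}/\dim\Delta(W)$ is given on a maximal torus $T$ by $f(\exp X)=\prod_j\cos(\mu_j(X)/2)$.

\emph{Step 1: the centre.} The weights of $\Delta(W)$ are $-\frac12\sum_j\mu_j+\sum_{j\in S}\mu_j$, where $S$ runs over all sets of indices. The restriction to $Z$ depends only on the number of $j\in S$ with a given $\mu_j|_Z$, taken modulo $|Z|$. A binomial variable with parameter $\frac12$ lies in a given class modulo $|Z|$ with probability $0$ or at least $c$. So each character of $Z$ that occurs in $\Delta(W)$ fills a proportion at least $c$ of it. Therefore
\begin{equation}\label{zsum}
\sum_{z\in Z}\chi_E(z)f(z)\ge c .
\end{equation}

\emph{Step 2: decay.} Fix a biinvariant Riemannian metric on $K$ and write $\sum_j\mu_j(X)^2=\sum_ib_i|X_i|^2$. For a root $\alpha$ of $K_i$, let $m_1,m_2,\dots$ be the dimensions of the irreducible components of $W$ under $T\cdot SU(2)_\alpha$. Then $b_i$ is a constant multiple of $\sum_a(m_a^3-m_a)$. It follows that $b_i\to\infty$ and
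\begin{equation}\label{wts}
|\mu_j(X)|\le C\sum_ib_i^{1/3}|X_i| .
\end{equation}
Let $g\in T$ and $\delta_i=\dist(g_i,Z\cap K_i)$. Choose $\alpha$ so that $g^\alpha=e^{\pm2\sqrt{-1}\phi}$ with $c\delta_i\le\phi\le\pi/2$. Then
\begin{align*}
\dim W-\chi_W(g)&\ge\sum_a\Big(m_a-\Big|\frac{\sin m_a\phi}{\sin\phi}\Big|\Big)\\
&\ge c\sum_a(m_a-1)\min(1,m_a^2\phi^2)\ \ge\ c\min(b_i\delta_i^2,b_i^{1/3}).
\end{align*}
For the last inequality, note that either the terms with $m_a\phi\le1$ or the other terms make up at least half of $\sum(m_a^3-m_a)$. The bound $|\cos x|\le e^{-(\sin^2x)/2}$ gives $|f|\le e^{-(\dim W-\chi_W)/8}$. Since $\delta_i$ is bounded, we obtain on all of $K$
\begin{equation}\label{dom}
|f(g)|\le C\exp\Big(-c\sum_i(b_i^{1/2}\delta_i)^{2/3}\Big).
\end{equation}

\emph{Step 3: the limit.} Fix $z\in Z$ and $X\in\operatorname{Lie}T$, and put $g=\exp\sum_ib_i^{-1/2}X_i$. Then $f(zg)=\prod_j\cos(\beta_j+\epsilon_j)$, where $\beta_j\in\pi|Z|^{-1}\mathbb Z$ comes from $z$ and $\sum\epsilon_j^2=|X|^2/4$. By (\ref{wts}), $\max|\epsilon_j|\to0$. We claim that
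\[
f(zg)-f(z)e^{-|X|^2/8}\to0 .
\]
Along a subsequence on which the number of $\beta_j\notin\pi\mathbb Z$ is bounded, this follows by expanding the cosines. Along one on which this number tends to infinity, both terms tend to zero. By conjugation the claim holds for all $X\in\operatorname{Lie}K$.

Divide $K$ into the sets of points nearest to each $z\in Z$, and use $X$ as coordinate on each. By (\ref{dom}) and dominated convergence there is $\kappa>0$ such that
\[
\prod_ib_i^{\dim K_i/2}\int_Kf\chi_E\;-\;\kappa\sum_{z\in Z}\chi_E(z)f(z)\to0 .
\]
The integral vanishes, because there are no $K$-invariants. This contradicts (\ref{zsum}).

Finally let $|Z|$ be odd. Let $I\subset\fm$ be a maximal $\fg$-invariant isotropic subspace and $W=(I^\perp/I)_\CC$. By Lemmas \ref{red} and \ref{engel}, $\Delta(W)\subset\cE$. No non-trivial character of $Z$ is real, so $W=W^Z\oplus U\oplus U^*$ with an isotropic $K$-submodule $U$. Hence $\Delta(W^Z)\subset\Delta(W)$. The group $Z$ acts on $\Delta(W^Z)$ by signs, and so trivially.
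\end{proof}

\section{Invariant spinors of $\fsl(2,\CC)$}

We now treat the smallest Levi factor with no assumption of largeness. Let $V_j$ be the irreducible module of highest weight $j$. Every orthogonal module is a sum of trivial modules and of the modules
\[
R_k=V_{2k},\qquad H_k=V_{2k-1}\oplus V_{2k-1}\qquad(k\ge1).
\]
We have $\Delta(H_k)=\Lambda V_{2k-1}$. The multiplicity $d_k(j)$ of $V_j$ in $\Delta(R_k)$ is the coefficient of $t^{(T_k-j)/2}$ in $(1-t)\prod_{i=1}^k(1+t^i)$, where $T_k=k(k+1)/2$. Multiplying out the factors one at a time gives Tables 1 and 2.

\begin{center}\small
\textbf{Table 1: The $j\le10$ with $d_k(j)>0$}\\[1ex]
\begin{tabular}{|c|l||c|l||c|l||c|l|}\hline
$k$&$j$&$k$&$j$&$k$&$j$&$k$&$j$\\\hline
1&1&4&4, 10&7&4, 8, 10&10&1, 5, 7, 9\\
2&3&5&5, 9&8&0, 6, 8, 10&11&0, 4, 6, 8, 10\\
3&0, 6&6&3, 9&9&3, 5, 9&&\\\hline
\end{tabular}\\[3ex]
\textbf{Table 2: $d_k(j)$ for the three $j\le5$ with $j\equiv T_k \bmod 2$, in increasing order of $j$}\\[1ex]
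\begin{tabular}{|c|l||c|l||c|l|}\hline
$k$&$d_k(j)$&$k$&$d_k(j)$&$k$&$d_k(j)$\\\hline
12&1, 1, 1&19&5, 18, 32&26&399, 808, 1204\\
13&2, 1, 3&20&12, 29, 47&27&350, 1024, 1698\\
14&1, 3, 4&21&29, 66, 94&28&577, 1749, 2922\\
15&3, 3, 4&22&55, 101, 154&29&1997, 4012, 6002\\
16&1, 4, 9&23&46, 127, 211&30&3444, 6926, 10360\\
17&4, 11, 14&24&77, 213, 350&31&2986, 8991, 14991\\
18&6, 17, 23&25&243, 471, 714&32&5234, 15660, 26073\\\hline
\end{tabular}
\end{center}

The values $d_k(0)$ for $k\le20$ agree with \cite[Example 4.2]{BK02}. The integral method in the next proof goes back to Odlyzko and Richmond \cite{OR82}. The majorant is modelled on those of \cite{CV10}.

\begin{lm}\label{Rk}
If $k\ge12$, $0\le j\le5$ and $j\equiv T_k\bmod 2$, then $d_k(j)>0$.
\end{lm}
\begin{proof}
By Table 2 we may assume $k\ge33$. Put $F(\theta)=\prod_{i=1}^k\cos i\theta$ and $s_k=\sum_{i=1}^ki^2$. By Weyl's formula, $d_k(j)$ is a positive multiple of
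\[
\int_0^{\pi/2}\sin\theta\,\sin((j+1)\theta)\,F(\theta)\,d\theta .
\]
The integrand is non-negative on $[0,\pi/2k]$. Using $\cos x\ge e^{-5x^2/8}$ for $0\le x\le1$, we see that $[0,1/k]$ contributes at least
\[
0.99\,(j+1)\Big(\frac8{5s_k}\Big)^{3/2}\int_0^{2.5}u^2e^{-u^2}du\ \ge\ 0.88\,(j+1)\,s_k^{-3/2}.
\]
Since $|\sin(j+1)\theta|\le(j+1)\sin\theta$, it suffices to prove
\begin{equation}\label{goal}
\int_{\pi/2k}^{\pi/2}\sin^2\theta\,|F(\theta)|\,d\theta<0.88\,s_k^{-3/2}.
\end{equation}

For $0<y\le4$ we have $\log y\le(y-1)-0.179(y-1)^2$. Indeed, the difference has derivative $(y-1)(1/y-0.358)$, vanishes at $1$ and is positive at $4$. With $y=4\cos^2x$ this becomes
\[
\log|2\cos x|\le0.2315+0.642\cos2x-0.179\cos4x .
\]
Put $D(\theta)=\sin((2k+1)\theta)/\sin\theta$. Summing over $x=i\theta$ gives
\[
\log|2^kF(\theta)|\le0.2315(k-1)+0.321\,D(\theta)-0.0895\,D(2\theta).
\]
The function $D$ is non-positive on $[\frac{\pi}{2k+1},\frac{2\pi}{2k+1}]$, and it is non-negative within $\frac\pi{2k+1}$ of $0$ and of $\pi$. So on $[\pi/2k,\pi/2]$ the last two terms are at most
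\[
u_k=0.321\min\Big(\frac1{\sin\theta},\frac k3\Big)\qquad\text{and}\qquad v_k=0.0895\min\Big(\frac1{\sin2\theta},\frac{2k}3\Big).
\]
Thus the left side of (\ref{goal}) is at most
\[
\varepsilon_k=2^{-k}e^{0.2315(k-1)}\int_0^{\pi/2}\sin^2\theta\;e^{u_k+v_k}\,d\theta .
\]
We have $\varepsilon_{k+1}/\varepsilon_k\le\frac12e^{0.2315+0.107+0.06}<\frac34$ and $(s_{k+1}/s_k)^{3/2}<\frac43$. It therefore suffices to treat $k=33$.

In this case $\sin^2\theta\,e^{u_k}$ is at most $0.79$ on $[0,\pi/4]$ and at most $1.38$ on $[\pi/4,\pi/2]$. The function $v_k$ is symmetric about $\pi/4$ and at most $1.969$, so $e^{v_k}\le1+3.14v_k$ by convexity. Direct integration gives $\int_0^{\pi/4}\min(1/\sin2\theta,22)\,d\theta<2.4$, whence $\int_0^{\pi/4}e^{v_k}d\theta<1.46$. As $s_{33}=12529$, we get
\[
\varepsilon_{33}\,s_{33}^{3/2}<2^{-33}e^{7.408}\cdot2.17\cdot1.46\cdot12529^{3/2}<0.86 .\qedhere
\]
\end{proof}

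\begin{lm}\label{Hk}
The highest weights of $\Delta(H_1)$ are $0,1$, and those of $\Delta(H_2)$ are $0,3,4$. For $k\ge3$ the module $\Delta(H_k)$ has the highest weights $0,3,4,5$, and it has the highest weight $1$ if and only if $k\ge5$.
\end{lm}
\begin{proof}
The first sentence is immediate. For $k\ge2$, $\Lambda^2V_{2k-1}$ contains $V_0$ and $V_4$. By Hermite reciprocity, $\Lambda^iV_{2k-1}\cong S^{2k-i}V_i$. We use the classical covariants of binary forms \cite{GY03}. The cubic has covariants of order $3$ in degrees $1$ and $3$. The quintic has covariants of order $5$ in degrees $1$ and $3$, and of order $1$ in degrees $5$ and $7$. Both forms have an invariant of degree $4$. Multiplication by its powers gives all the asserted weights. Finally, $\Lambda^3V_5=V_3+V_5+V_9$ and $\Lambda^3V_7=V_3+V_5+V_7+V_9+V_{11}+V_{15}$. So $V_1$ does not occur for $k=3,4$.
\end{proof}

\begin{theo}\label{sl2}
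Let $W$ be an orthogonal $\fsl(2,\CC)$-module. Omit the trivial summands and write $W=W_0+aR_1+bH_1$, where $W_0$ contains neither $R_1$ nor $H_1$. Then $\Delta(W)$ has no non-zero invariant exactly in the following cases.
\begin{enumerate}
\item[(a)] $W$ contains no $H_k$, and the number of summands $R_k$ with $k\equiv1,2\bmod 4$ is odd.
\item[(b)] $a+b<\mu$, where $W_0$ and $\mu$ are as follows:
\[
\begin{array}{c|l}
\mu&W_0\\\hline
2&R_2+R_5,\quad R_2+R_{10},\quad R_3+R_4,\quad R_3+R_7\\
3&R_2,\quad R_6,\quad R_9,\quad R_2+R_3,\quad R_2+R_8,\quad R_3+R_6\\
4&R_4,\quad R_7\\
5&R_5
\end{array}
\]
\item[(c)] $W$ is one of $R_5+H_2$, \ $R_{10}+H_2$, \ $R_1+H_2$, \ $R_1+H_3$, \ $R_1+H_4$, \ $R_1+R_3+H_2$, \ $R_1+R_8+H_2$.
\end{enumerate}
Outside (a) this leaves $67$ modules, all of dimension at most $30$.
\end{theo}
\begin{proof}
Let $\mu_0$ and $\mu_1$ be the least even and the least odd highest weight of $\Delta(W_0)$, or $\infty$ if there is none. The module $\Delta(aR_1+bH_1)$ is a multiple of $V_1^{\otimes a}\otimes(2V_0+V_1)^{\otimes b}$. So $\Delta(W)$ has an invariant if and only if
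\begin{equation}\label{crit}
b=0\ \text{ and }\ \mu_{a\bmod2}\le a,\qquad\text{or}\qquad b\ge1\ \text{ and }\ \min(\mu_0,\mu_1)\le a+b .
\end{equation}
Case (a) is the case $b=0$, $\mu_{a\bmod 2}=\infty$. It remains to find all $W_0$ for which some $\mu_i$ is finite and greater than $1$.

Call the summands $R_k$ and $H_k$ of $W_0$ \emph{blocks}. The highest weights of the spin module of a block form an even set, an odd set or, for $H_k$, one of each. By Table 1 and Lemmas \ref{Rk} and \ref{Hk}:
\begin{itemize}
\item Every even set contains $0$ and $4$, except those of $R_3,R_8$, which contain $0$ and $6$, and those of $R_4,R_7$, which contain $4$.
\item Every odd set contains $3$ and $5$, except those of $R_2,R_6,H_2$, which contain $3$, and those of $R_5,R_{10}$, which contain $5$.
\end{itemize}

\emph{At least three blocks.} Each set meets $[3,6]$. By the Clebsch--Gordan rule, a product of three or more $V_j$ with $3\le j\le6$ contains $V_0$ or $V_1$. So there is no exception.

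\emph{Two blocks.} Here $\mu_i$ is the least distance between sets of the appropriate parities. By the two observations, it can exceed $1$ only for pairs from
\[
\{R_3,R_8\}\times\{R_4,R_7\},\qquad\{R_2,R_6,H_2\}\times\{R_5,R_{10}\},\qquad\{R_3,R_8\}\times\{R_2,R_6,H_2\}.
\]
Table 1 removes $R_8+R_4$, $R_8+R_7$, $R_6+R_5$, $R_6+R_{10}$ and $R_8+R_6$. The remaining pairs have $\mu_0=2$ in the first two families and $\mu_1=3$ in the third.

\emph{One block.} The exceptions are $\mu_0=4$ for $R_4,R_7$, \ $\mu_1=5$ for $R_5$, and $\mu_1=3$ for $R_2,R_6,R_9,H_2,H_3,H_4$.

Whenever an exceptional $W_0$ contains some $H_k$, its other $\mu_i$ is at most $1$. Inserting these values in (\ref{crit}) gives (b) and (c). Outside (a), the four rows of (b) contribute $8$, $24$, $16$ and $12$ modules.
\end{proof}

\begin{re}
By Corollary \ref{dext}, the double extension of $\RR^{2k+1}$ by the irreducible action of $\su(2)$ has a parallel spinor if and only if $k\equiv0,3\bmod4$ and $k\ne4,7$. This completes \cite[Example 4.2]{BK02} for these representations.
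\end{re}

\section{Groups of signature $(3,n-3)$ and groups of index at most $5$}

We turn to the exact numbers. As before, $\fg$ has no simple ideal. We identify $\fm$ with its dual and consider the $3$-form $\gamma(x,y,z)=\la[x,y],z\ra$ on $\fm$. Then $\ad x$ acts on spinors by $\frac12\iota_x\gamma$, and $\fm'$ is the smallest subspace with $\gamma\in\Lambda^3\fm'$. Lemma \ref{engel} gives an isotropic ideal $I\subset\fm$ of dimension $p-r$ with $[\fm,I^\perp]\subset I$. The space $W=I^\perp/I$ is definite. Since $\gamma(I^\perp,I^\perp,\cdot)=0$, we have
\begin{equation}\label{gam}
\gamma\in\Lambda^2I\wedge\fm .
\end{equation}
In particular, $\fm$ is abelian if $p-r\le1$. We omit wedge signs from now on.

\begin{lm}\label{two}
Let $p-r=2$ and let $\fm$ be non-abelian. Then $I$ is the radical of the scalar product on $\fm'$. Let $\fm'\subset\fk\subset\fm$, and let $d$ be the dimension of the image of $\fk$ in $\fm/I^\perp$. Then $\dim\ad\fk=1+d$ and $\dim\Delta(\fm)^\fk=(3-d)\dim\Delta(W)$.
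\end{lm}
\begin{proof}
By (\ref{gam}), $\gamma=z_1z_2y$, where $z_1,z_2$ is a basis of $I$. So $\fm'=\Span\{z_1,z_2,y\}$. The algebra $\fm/I^\perp$ is nilpotent of dimension $2$, hence abelian. Thus $y\in I^\perp\setminus I$ and $\la y,y\ra\ne0$. It follows that $\iota_\fk\gamma=\RR z_1z_2+Jy$ for a subspace $J\subset I$ of dimension $d$. As $y$ is invertible, $\Delta(\fm)^\fk$ is the common kernel of $z_1z_2$ and $J$ in $\Lambda I\otimes\Delta(W)$.
\end{proof}

\begin{theo}\label{solv}
Let $G$ be solvable, and let $h$ be the dimension of the image of $\fg'$ in $\so(\fm)$.
\begin{enumerate}
\item If $p-r\le2$, then $h\le3$ and $\dim\cP_G=(4-h)\,2^{[n/2]-r-2}$. Here $h=0$ if and only if $\fm$ is abelian.
\item If $p=3$ and $r=0$, then $h=\dim\hol\le4$. If $G$ is not flat, then $\dim\cP_G=(7-h)\,2^{[n/2]-3}$.
\end{enumerate}
\end{theo}
\begin{proof}
The first part follows from Theorem \ref{main} and Lemma \ref{two}, applied to the image $\fk$ of $\fg'\subset\fn$ in $\fm$.

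In the second part $\fg=\fm$ and $\Delta(\fg)=\Lambda I\otimes\Delta(W)$ with $\dim I=3$. We count dimensions in units of $\dim\Delta(W)=2^{[n/2]-3}$. Suppose first that $0\ne\hol\subset\Lambda^2I$. The annihilator of $\hol$ in $\Lambda I$ consists of $\Lambda^2I\oplus\Lambda^3I$ and a subspace of $I$ of dimension $3-h$. This gives $7-h$. By (\ref{gam}) this case covers all non-flat $\fg$ with $\fg'\subset I^\perp$.

Otherwise $\fg/I^\perp$ is the Heisenberg algebra. Choose a basis $z_1,z_2,z_3$ of its dual $I$ such that $z_1,z_2$ vanish on its derived algebra. Then
\[
\gamma=z_1z_2w+z_3\omega,\qquad\omega=z_1a_1+z_2a_2,
\]
with $a_1,a_2\in I^\perp$, $w\perp z_1,z_2$ and $\la w,z_3\ra\ne0$. After changing $z_1,z_2$ linearly and adding a multiple of $z_3$ to $w$, we may assume that $a_1,\dots,a_e$ are linearly independent modulo $I$ and that the other $a_i$ vanish.

If $e=0$, then $\hol\subset\RR z_1z_2$, a case already treated. If $e\ge1$, then $\fg'$ is spanned by $I$, $w$ and the $a_i$. Contracting $\gamma$ with these vectors, and using that $W$ is definite, we find
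\[
\hol=\Span\{z_1z_2,\ z_1z_3,\ z_1a_1\}\quad(e=1),\qquad\hol=\Lambda^2I\oplus\RR\omega\quad(e=2).
\]
For $e=1$ we have $h=3$. The invariants form the kernel of $z_1$, which has dimension $4$. For $e=2$ we have $h=4$. The invariants form the kernel of the surjection
\[
\omega:(\Lambda^2I\oplus\Lambda^3I)\otimes\Delta(W)\to\Lambda^3I\otimes\Delta(W),
\]
which has dimension $3$.
\end{proof}

\begin{theo}\label{nonsolv}
Let $\fg$ be non-solvable, without simple ideal and of index $p\le5$. Then $\fs_\CC\cong\fsl(2,\CC)$. Let $I_0$ be the radical of the scalar product on $\fm'$, and put $W_G=I_0^\perp/I_0$. Then
\[
\dim\cP_G=c\,\dim\Delta(W_G)^\fs,
\]
where $c=3$ if $I_0\ne0$ and $\fs I_0=0$, and $c=1$ otherwise.
\end{theo}
\begin{proof}
Since $\dim\fs\le r\le5$, we have $\dim\fs=3$ and $p-r\le2$. If $\fm$ is abelian, then $W_G=\fm$ and Corollary \ref{bounds} applies. Otherwise $p=5$, $r=3$, $\fr=\fn$ and $I_0=I$. Apply Lemma \ref{two} to the image $\fk$ of $[\fg,\fr]=[\fs,\fn]+\fn'$. Its image in $\fm/I^\perp\cong I^*$ is $\fs I^*$, so $d$ is $0$ or $2$. If $d=2$, then $\cE=\Delta(\fm)^I\cong\Delta(W_G)$. If $d=0$, then $\fs I=0$ and $\cE\cong(I\oplus\Lambda^2I)\otimes\Delta(W_G)$.
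\end{proof}

\begin{co}\label{five}
A simply connected metric Lie group of index at most $5$ has no non-zero parallel spinor if and only if one of the following holds: $\fg$ has a simple ideal, or $\fg$ is not solvable and $W_G\otimes\CC$ is one of the modules in Theorem \ref{sl2}. In particular, this decides existence in all dimensions $n\le11$.\qed
\end{co}

Table 3 collects the results for index $3$. It includes the decomposable groups. In its last line, $\pm\mu_j$ are the weights of $\fs_\CC$ on $\fm_\CC$, with one zero omitted if $n$ is odd.

\begin{center}
\textbf{Table 3: Simply connected metric Lie groups of signature $(3,n-3)$, $n\ge6$}\\[1ex]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}\hline
$\fg$&$\dim\cP_G$, \ where $\delta=2^{[n/2]-3}$\\\hline\hline
with a simple ideal&$0$\\\hline
nilpotent, flat&$8\delta$\\\hline
nilpotent, not flat&$(7-h)\delta$, \ $1\le h\le4$\\\hline
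solvable, $r=1$&$(4-h)\delta$, \ $0\le h\le3$\\\hline
solvable, $r=2$&$2\delta$\\\hline
solvable, $r=3$&$\delta$\\\hline
not solvable, no simple ideal&constant term of $(1-t^2)\prod_j(t^{\mu_j/2}+t^{-\mu_j/2})$\\\hline
\end{tabular}
\end{center}

\section{Groups of large index}

In this last section we show that no efficient general answer can be expected once the index is unbounded. A metric Lie algebra is given as input by rational structure constants and a rational Gram matrix.

\begin{theo}\label{hard}
\begin{enumerate}
\item Deciding whether $\cP_G\ne0$ is NP-hard. This holds already for double extensions of Euclidean abelian Lie algebras by sums of copies of $\su(2)$.
\item For every graph $\Gamma$ with $v$ vertices and $e$ edges there is a metric Lie group of signature $(v,v+e)$, nilpotent of step at most $3$, such that
\[
\dim\cP_G=2^{[e/2]}\cdot\#\{\text{vertex covers of }\Gamma\}.
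\]
In particular, computing $\dim\cP_G$ is \#P-hard.
\end{enumerate}
\end{theo}
\begin{proof}
1. Satisfiability is NP-complete for formulas with at most three literals in each clause and at most three occurrences of each variable \cite{Tov84}. We repeatedly delete the clauses containing a literal whose negation does not occur. After that, each literal occurs at most twice.

Let $\fh$ have one summand $\su(2)$ for each literal $\ell$ and one for each clause $C$. Let $W$ be the sum of the following Euclidean modules. Labels indicate the acting summand, and $R_k$, $H_1$ stand for their real forms.
\begin{itemize}
\item For each variable $x$, the module $R_1^x\otimes R_1^{\bar x}$. Its spin module is $(V_1^x\otimes V_3^{\bar x})\oplus(V_3^x\otimes V_1^{\bar x})$.
\item For each occurrence of $\ell$ in $C$, the module $\RR^4$ of $\su(2)_\ell\oplus\su(2)_C=\so(4)$. Its spin module is $V_1^\ell\oplus V_1^C$.
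\item For each literal $\ell$, the module $R_1^\ell$, and also $H_1^\ell$ if $\ell$ occurs only once.
\item For each clause $C$, the module $R_2^C\oplus2H_1^C$.
\end{itemize}
The double extension of $W$ by $\fh$ is defined over $\mathbb Q$ and can be written down in polynomial time. By Corollary \ref{dext}, $\cP_G\cong\Delta(W)^\fh$. This space is non-zero if and only if we can choose one irreducible constituent of each spin module so that, for every summand $\su(2)$, the product of the factors it receives has an invariant.

Call $\ell$ true if it receives $V_1$ from the first item, and false if it receives $V_3$. The choices in the first item are then the truth assignments. A literal also receives one $V_1$ from $R_1^\ell$, and up to two further copies of $V_1$. A false literal needs both of these, so it passes no $V_1$ to a clause. A true literal needs neither, so it can pass $V_1$ to all its clauses.

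A clause receives $V_3$, up to two copies of $V_1$ from $2H_1$, and up to three copies from its literals. An invariant can be arranged if and only if at least one literal passes it a $V_1$. Hence $\cP_G\ne0$ if and only if the formula is satisfiable.

2. Take a basis consisting of $L_i,z_i$ for the vertices and $y_{ij}$ for the edges $i<j$. The non-zero scalar products are $\la L_i,z_i\ra=\la y_{ij},y_{ij}\ra=1$. The non-zero brackets are
\[
[L_i,L_j]=y_{ij},\qquad[L_i,y_{ij}]=-z_j,\qquad[L_j,y_{ij}]=z_i .
\]
The scalar product is invariant. The Jacobi identity holds because $[L_k,y_{ij}]=0$ for $k\ne i,j$. The holonomy algebra acts on spinors through the span of the products $z_iz_j$, where $ij$ runs over the edges. Let $I=\Span\{z_i\}$. The common kernel of these products in $\Lambda I$ is spanned by the monomials $\prod_{i\in S}z_i$ for which $S$ meets every edge. Lemma \ref{red} gives the formula. Counting vertex covers is \#P-complete \cite{PB83}.
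\end{proof}

\end{document}
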